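\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\bar}{\overline}

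\begin{document}
\title{A short proof that a Benson--Solomon block has twelve weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lynd and Semeraro showed that a Benson--Solomon fusion system $\Sol(q)$ carries
only the trivial family of K\"ulshammer--Puig classes, and that it has $12$
weights for every $q$. We give a short proof of both results, starting from the
construction of $\Sol(q)$. The centric radical subgroups are found directly, by
splitting the orthogonal module for $\Spin_7(q)$ into eigenspaces, and no earlier
classification of these subgroups is used. The argument also shows that for
$q\equiv\pm1\pmod 8$ their published list lacks one conjugacy class. This
omission does not affect the two results.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of prime characteristic $p$. The local side
of Alperin's Weight Conjecture for a block of a finite group algebra over $k$
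depends on two pieces of data. One is the fusion system $\F$ of the block. The
other is the family of K\"ulshammer--Puig classes, which is an element
\[
\alpha\in\lim_{[S(\F^c)]}\A^2_\F
\]
by \cite[Theorem 8.14.5]{Lin}. Here $[S(\F^c)]$ denotes the poset of
$\F$-classes of chains $\sigma$ of $\F$-centric subgroups, and
$\A^2_\F(\sigma)=H^2(\Aut_\F(\sigma),k^\times)$, where $\Aut_\F(\sigma)$ consists
of the $\F$-automorphisms of the largest member of $\sigma$ that preserve every
member. The conjecture predicts that the block has
\[
\mathbf w(\F,\alpha)=\sum_{P\in\F^{cr}/\F}z(k_{\alpha_P}\Out_\F(P))
\]
simple modules. The sum runs over the classes of centric radical subgroups, and
$z$ counts the projective simple modules of a twisted group algebra.

This number is defined for every saturated fusion system $\F$ and every $\alpha$
in the limit, whether or not the \emph{K\"ulshammer--Puig pair} $(\F,\alpha)$
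comes from a block. Lynd and Semeraro \cite{LS} studied it for the
Benson--Solomon $2$-fusion systems $\Sol(q)$, $q$ odd, which were constructed in
\cite{LO,LOc,AC} and belong to no block \cite{Ke}, \cite[Theorem 9.34]{Cr}. We
give a new proof of their three theorems, the second in a corrected form.

\begin{Thm}\label{t:kp}
For $\F=\Sol(q)$, both $\lim_{[S(\F^c)]}\A^2_\F$ and
$\lim_{[S(\F^{cr})]}\A^2_\F$ are zero. In particular, $(\F,0)$ is the only
K\"ulshammer--Puig pair with fusion system $\F$.
\end{Thm}

\begin{Thm}\label{t:cr}
Let $\F=\Sol(q)$, and let $2^{l+3}$ be the $2$-part of $q^2-1$. The $\F$-classes
of $\F$-centric radical subgroups and their outer automorphism groups in $\F$ are
those in Tables~\ref{tab:K} and~\ref{tab:rest}. There are $10$ classes if $l=0$
and $18$ if $l>0$.
\end{Thm}

\begin{Thm}\label{t:w}
For every odd prime power $q$, we have $\mathbf w(\Sol(q),0)=12$.
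\end{Thm}

Theorem~\ref{t:cr} differs from \cite[Theorem 1.2]{LS} in one entry. When $l>0$
there are two classes of subgroups with outer automorphism group $S_7$, and only
one is listed there; see Remark~\ref{r:two}.

The proof in \cite{LS} rests on the analysis of centric radical subgroups by
Aschbacher and Chermak \cite[Section 10]{AC}, one lemma of which it has to repair,
and on \cite[Section 2]{COS} for the smallest system. It refines these results to
complete lists for three fusion systems. The vanishing of the limit then takes a
matrix calculation in $\Spin_7(5)$ and a theorem of Libman \cite{Lib}. We use none
of this. Beyond standard finite group theory, our input consists of the facts
(S1) and (S2) of Section~\ref{ss:sol}. They describe two local subsystems of
$\Sol(q)$ and the automorphism groups of some elementary abelian subgroups, and
they are also assumed in \cite{LS}.

The main simplification is the following. Let $P$ be centric radical in
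$\Spin_7(q)$, and let $\bar P$ be its image in $\Omega_7(q)$. Every involution of
$\Omega_7(q)$ that commutes with $\bar P$ lies in $\bar P$. This forces the
eigenspaces of $\Omega_1(Z(\bar P))$ to have dimension $1$, $2$ or $4$, and a
count of dimensions leaves two possibilities. Either the normalizer of $P$
normalizes a four-subgroup, or $P$ is a Sylow $2$-subgroup of the group fixing the
summands in one of four kinds of orthogonal decomposition. The first possibility
is settled by a short calculation in a wreath product.

Several ingredients have earlier sources. The division into subgroups governed by
a four-subgroup and subgroups attached to orthogonal decompositions is due to
Aschbacher and Chermak, as is the product form of the former. Reduction through
$\Omega_1(Z(P))$ is the method of Feng, Yu and Zhang \cite{FYZ} for radical
subgroups of reductive groups; for orthogonal groups these were first treated by
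An \cite{An}. Proposition~\ref{p:K} condenses a calculation in \cite{LS}. The two
inclusions used at the end of Section~\ref{s:kp} also come from \cite{LS}, but we
do not need to identify the overgroup in the second one, and this removes the
matrix calculation.

\subsection*{Outline, and notation for the tables}
Section~\ref{s:sol} collects the background. Theorems~\ref{t:cr}, \ref{t:w}
and~\ref{t:kp} are proved in Sections~\ref{s:cr}, \ref{s:w} and~\ref{s:kp},
respectively. The subgroups in the tables are defined in Sections~\ref{ss:sol}
and~\ref{ss:H}. Their names follow \cite{LS}, except that for $l=0$ we write $R_0$
for the group called $Q$ there.

\section{The Benson--Solomon fusion systems}\label{s:sol}

From now on $p=2$. The isomorphism type of $\Sol(q)$ depends only on the $2$-part
of $q^2-1$ \cite[Theorem B]{COS}, so we fix $l\ge0$ and take $q=5^{2^l}$. The
$2$-part of $q-1$ is then $2^{l+2}$. Also $-1$ is a square in $\FF_q$, and $2$ is
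a square if and only if $l>0$.

\subsection{Preliminaries on fusion}
We follow \cite{AKO} for fusion systems and write maps on the right. A
$2$-subgroup $P$ of a finite group $G$ is \emph{centric radical in $G$} if it is a
Sylow $2$-subgroup of $PC_G(P)$ and $O_2(\Out_G(P))=1$. For a subgroup of a Sylow
$2$-subgroup $S$ of $G$, this is the same as being $\F_S(G)$-centric radical
\cite[Lemma A.5]{BLO}. A group is \emph{$2$-nilpotent} if it has a normal
$2$-complement. Such a group induces a $2$-group of automorphisms on each of its
$2$-subgroups.

The first lemma is a variant of a well-known property of radical subgroups;
compare \cite[Section 2.2]{FYZ}.

\begin{Lem}\label{l:normal}
Let $P$ be centric radical in $G$, and let $X\le G$ be normalized by $N_G(P)$.
Then $P\cap X$ is centric radical in $X$. If $X$ is $2$-nilpotent, then $P\cap X$
is a Sylow $2$-subgroup of $X$.
\end{Lem}

\begin{proof}
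Put $P_0=P\cap X$, and let $Y$ be the preimage of $O_2(\Aut_X(P_0))$ in
$N_X(P_0)$. Then $N_G(P)$ normalizes $Y$. The group $N_Y(P)$ centralizes $P/P_0$
and induces a $2$-group on $P_0$, so it induces a normal $2$-subgroup of
$\Aut_G(P)$. Hence $N_Y(P)\le PC_G(P)$. It follows that $P$ is Sylow in
$N_{PY}(P)$, and therefore in $PY$. Thus $P_0$ is Sylow in $Y$. Since $Y$ contains
$C_X(P_0)$ and maps onto $O_2(\Aut_X(P_0))$, the first assertion follows. If $X$
is $2$-nilpotent, then $Y=N_X(P_0)$, which gives the second.
\end{proof}

Let $\F$ be a saturated fusion system over $S$. If $X\unlhd S$ and $X'$ is
$\F$-conjugate to $X$, then some morphism $N_S(X')\to S$ in $\F$ takes $X'$ to $X$
\cite[Lemma I.2.6(c)]{AKO}.

\begin{Lem}\label{l:centric}
If $X\unlhd S$ and $X\le P\le S$, then $P$ is $\F$-centric if and only if it is
$N_\F(X)$-centric.
\end{Lem}

\begin{proof}
One direction is immediate. Suppose that $P$ is $N_\F(X)$-centric, let
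$\varphi\in\Hom_\F(P,S)$, and choose $\psi\colon N_S(X^\varphi)\to S$ in $\F$
taking $X^\varphi$ to $X$. Then $\varphi\psi$ lies in $N_\F(X)$, so
$C_S(P^\varphi)^\psi\le C_S(P^{\varphi\psi})\le P^{\varphi\psi}$. Hence
$C_S(P^\varphi)\le P^\varphi$.
\end{proof}

\subsection{The group $\SL_2(q)$}\label{ss:sl2}
Let $L=\SL_2(q)$ and $L^*=N_{\SL_2(q^2)}(L)$, so that $|L^*:L|=2$. Both groups
have generalized quaternion Sylow $2$-subgroups. Fix a Sylow $2$-subgroup $R$ of
$L$, of order $2^{l+3}$, and an element $d\in N_{L^*}(R)\setminus L$ with
$d^2=-1$. We use the following classical facts; see \cite[Section II.8]{Hu}.
\begin{itemize}
\item If $l=0$, then every centric radical subgroup of $L$ is conjugate to $R$.
Moreover $N_L(R)/R\cong C_3$, and $d$ inverts this quotient.
\item If $l>0$, there are three classes, represented by $R$, a subgroup
$Q\cong Q_8$ of $R$, and $Q'=Q^d$. Moreover $N_L(R)=R$ and $N_L(Q)/Q\cong S_3$.
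\end{itemize}
Each of these subgroups is absolutely irreducible on the natural module, so its
centralizer in $L^*$ is $\{\pm1\}$.

\subsection{The group $\Spin_7(q)$}\label{ss:spin}
Let $V$ be a $7$-dimensional orthogonal space over $\FF_q$ with an orthonormal
basis. Put $H=\Spin(V)$ and $Z=Z(H)$, and use bars for images in $H/Z=\Omega(V)$.
The determinant and the spinor norm identify $\OO(V)/\Omega(V)$ with
$C_2\times C_2$. The reflection $r_v$ in a vector $v$ has as its spinor norm the
square class of $(v,v)$.

All subspaces of $V$ below are nondegenerate. We call a subspace $W$
\emph{square} if its Gram determinant is a square. In even dimension this means
that $W$ has plus type. We write $\varepsilon_W$ for the isometry that is $-1$ on
$W$ and $1$ on $W^\perp$. We need three standard facts.

\begin{itemize}
\item[(V1)] $\varepsilon_W\in\Omega(V)$ if and only if $W$ is square of even
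dimension. If this holds and $W\ne0$, then the preimages of $\varepsilon_W$ in $H$
are involutions if and only if $\dim W=4$. An element $g\in H$ preserving $W$
commutes with these preimages if and only if $\det(\bar g|_W)=1$.
\item[(V2)] Two orthogonal decompositions of $V$ with the same dimensions and
discriminants are conjugate under $\OO(V)$. Reflections in one vector of square
norm and one of nonsquare norm generate $\OO(V)$ modulo $\Omega(V)$, and every
subspace of dimension at least $2$ contains vectors of both kinds.
\item[(V3)] A $2$-group of isometries of $W$ preserves a square subspace of
dimension $2m$ if $\dim W=2m+1$, a line if $W$ is nonsquare of dimension $2m$, and
a square subspace of dimension $4$ if $W$ is square of dimension $6$.
\end{itemize}

For (V1), the preimages are scalar multiples of the Clifford product of an
orthogonal basis of $W$; see \cite[Appendix A]{LO}. The first part of (V2) is
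Witt's lemma. For (V3), the order formulas show that the stabilizers in $\OO(W)$
of such subspaces (taking the line to be square) have the odd indices
\[
q^m(q^m+1)/2,\qquad q^{m-1}(q^m+1)/2,\qquad q^4(q^2+1)(q^2+q+1)/2.
\]

By (V1) and (V2), the four-subgroups of $H$ containing $Z$ correspond to the
square $4$-dimensional subspaces and are all conjugate. We next consider larger
elementary abelian subgroups.

\begin{Lem}\label{l:elab}
Let $X\le H$ be elementary abelian.
\begin{enumerate}
\item[(a)] Suppose that $|X|=8$ and $Z\le X$. Then $C_H(X)$ has an abelian
subgroup $T_X$ of index $2$ that is inverted by every element outside it, and
these elements are involutions. The elements of order at most $2$ in $T_X$ form
$X$. The order of $T_X$ is $(q-1)^3$ or $(q+1)^3$, and the subgroups $X$ with
$|T_X|=(q-1)^3$ form one $H$-class.
\item[(b)] If $|X|\ge16$, then $|X|=16$ and $C_H(X)=X$.
\end{enumerate}
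\end{Lem}

\begin{proof}
(a) By (V1), the eigenspaces of $\bar X$ are three planes $W_1,W_2,W_3$ and a
fixed line, and the involutions of $\bar X$ are the $\varepsilon_{W_i+W_j}$. So
the planes are all square or all nonsquare, and $C_H(X)$ consists of the elements
that preserve each plane and have the same determinant on all three. Let $T_X$ be
the subgroup where this determinant is $1$.

The group $\SO(W_i)$ is cyclic of order $q-1$ in the square case and $q+1$ in the
other. Since $W_i$ contains vectors of both kinds of norm, $T_X$ has order
$(q\mp1)^3$ and index $2$ in $C_H(X)$. An element outside $T_X$ acts as a
reflection on each plane and as $-1$ on the line, so it is an involution by (V1).
It follows that these elements invert $T_X$, and that $T_X$ is abelian. An
involution of $T_X\setminus Z$ negates exactly two planes, so it lies in $X$. The
conjugacy statement follows from (V2).

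(b) Choose $X_0$ of order $8$ with $Z\le X_0\le XZ$, and choose
$t\in XZ\setminus X_0$. By (a), $t$ lies outside $T_{X_0}$ and inverts it. Hence
$X\le C_H(X)\le X_0\gen t$, which has order $16$.
\end{proof}

\subsection{The fusion system $\Sol(q)$}\label{ss:sol}
Let $S_3$ permute the coordinates of $(L^*)^3$, and put
\[
K=\bigl(\{(x_1,x_2,x_3)\in(L^*)^3\mid x_1L=x_2L=x_3L\}\rtimes S_3\bigr)
\big/\gen{(-1,-1,-1)}.
\]
Let $L_1,L_2,L_3$ be the three copies of $L$ in $K$, and let $R_i,Q_i,Q_i'\le L_i$
be the copies of $R,Q,Q'$. Put $L_0=L_1L_2L_3$, $R_0=R_1R_2R_3$ and $U=Z(L_0)$.
Let $\dd$ be the image of $(d,d,d)$, let $\tau=(1\,2)\in S_3$, and let
$\tau'=\dd\tau$. Then $\dd$ is an involution, $\gen\dd\times S_3$ is a complement
to $L_0$ in $K$, and $S=R_0\gen{\dd,\tau}$ is a Sylow $2$-subgroup of $K$, of
order $2^{10+3l}$. Note that $C_S(U)=R_0\gen\dd$.

Aschbacher and Chermak \cite{AC} identify $L_0S$ with the normalizer in $H$ of a
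four-subgroup, and obtain the saturated fusion system $\F=\Sol(q)$ over $S$ from
the resulting amalgam. Under this identification $S$ is Sylow in $H$, and $U$ is
the preimage of $\gen{\varepsilon_{V_U}}$ for a square subspace $V_U$ of dimension
$4$. The group $L_1L_2$ acts on $V_U$ as on the tensor product of the two natural
modules.

The stabilizer in $\OO(V)$ of a decomposition into three square planes and a line
has order $96(q-1)^3$, and hence odd index. So $S$ preserves such a decomposition,
with planes $W_1,W_2,W_3$ say. Let $E\unlhd S$ be the preimage of the four-group
generated by the $\varepsilon_{W_i+W_j}$. It is elementary abelian of order $8$,
and $|T_E|=(q-1)^3$.

We use only the following facts about $\F$.
\begin{itemize}
\item[(S1)] $C_\F(Z)=\F_S(H)$ and $N_\F(U)=\F_S(K)$.
\item[(S2)] $\Aut_\F(E)\cong\GL_3(2)$. There are two $\F$-classes of elementary
abelian subgroups of order $16$. One contains a subgroup $A$ with
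$\Aut_\F(A)\cong\GL_4(2)$. For a member of the other, the $\F$-automorphism group
is the full stabilizer of an involution, so it has a nontrivial normal
$2$-subgroup.
\end{itemize}
Here (S1) is \cite[Proposition 9.2]{AC}, and (S2) is part of
\cite[Lemma 3.1]{LO}. That lemma was corrected in \cite{Ol}; the change concerns
the number of classes of rank $3$, which we do not use.

\section{Centric radical subgroups of $\Sol(q)$}\label{s:cr}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\caption{The classes coming from $K$. Here
$\Delta=C_3^3\rtimes(C_2\times S_3)$, each displayed $\rtimes$ has its central
$C_2$ acting by inversion, and $S_3$ permutes the three factors.}
\label{tab:K}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $P$ & $|P|$ & $\Out_\F(P)$ & $z(k\Out_\F(P))$\\ \hline
all $l$ & $S$ & $2^{10+3l}$ & $1$ & $1$\\
 & $C_S(U)$ & $2^{9+3l}$ & $S_3$ & $1$\\ \hline
$l=0$ & $R_0$ & $2^8$ & $\Delta$ & $1$\\
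 & $R_0\gen\tau$ & $2^9$ & $C_3^2\rtimes C_2$ & $4$\\
 & $R_0\gen{\tau'}$ & $2^9$ & $S_3$ & $1$\\ \hline
$l>0$ & $R_1R_2Q_3\gen\tau$ & $2^{9+2l}$ & $S_3$ & $1$\\
 & $Q_1Q_2R_3$ & $2^{8+l}$ & $S_3\wr C_2$ & $0$\\
 & $Q_1Q_2R_3\gen\tau$ & $2^{9+l}$ & $S_3$ & $1$\\
 & $Q_1Q_2'R_3$ & $2^{8+l}$ & $S_3\wr C_2$ & $0$\\
 & $Q_1Q_2'R_3\gen{\tau'}$ & $2^{9+l}$ & $S_3$ & $1$\\
 & $Q_1Q_2Q_3'$ & $2^8$ & $(S_3\wr C_2)\times S_3$ & $0$\\
 & $Q_1Q_2Q_3'\gen\tau$ & $2^9$ & $S_3\times S_3$ & $1$\\
 & $Q_1Q_2Q_3$ & $2^8$ & $S_3\wr S_3$ & $1$\\
 & $Q_1Q_2Q_3\gen\tau$ & $2^9$ & $S_3\times S_3$ & $1$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\caption{The remaining classes.}
\label{tab:rest}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $P$ & classes & $|P|$ & $\Out_\F(P)$ & $z(k\Out_\F(P))$\\ \hline
$l=0$ & $R_{1^7}$ & $1$ & $2^7$ & $A_7$ & $0$\\ \hline
$l>0$ & $R_{1^7}$ & $2$ & $2^7$ & $S_7$ & $0$\\
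 & $R_{1^52}$ & $1$ & $2^{7+l}$ & $S_5$ & $0$\\ \hline
all $l$ & $R'_{1^7}$ & $1$ & $2^6$ & $S_6$ & $1$\\
 & $C_S(E/Z)$ & $1$ & $2^{9+3l}$ & $S_3$ & $1$\\ \hline
all $l$ & $C_S(E)$ & $1$ & $2^{7+3l}$ & $\GL_3(2)$ & $1$\\
 & $A$ & $1$ & $2^4$ & $\GL_4(2)$ & $1$\\ \hline
\end{tabular}
\end{table}

\subsection{Subgroups of $H$}\label{ss:H}
Let $\D$ be a set of mutually orthogonal subspaces with sum $V$. Write $M(\D)$ for
the subgroup of $H$ permuting the members of $\D$, and $M_0(\D)$ for the subgroup
preserving each member. We consider four types of decomposition:
\begin{enumerate}
\item[(a)] seven square lines;
\item[(b)] six nonsquare lines and a square line;
\item[(c)] five square lines and a square plane, where $l>0$;
\item[(d)] three square planes and a square line.
\end{enumerate}
For these types we call a Sylow $2$-subgroup of $M_0(\D)$ \emph{exceptional}.
Exceptional subgroups of $S$ of types (a), (b) and (c) are denoted by $R_{1^7}$,
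$R'_{1^7}$ and $R_{1^52}$. For the decomposition defining $E$ we have
$M_0(\D)=C_H(E/Z)$ and $S\le M(\D)$, so $C_S(E/Z)$ is exceptional of type (d).

The orthogonal group of a plane is dihedral. Hence $M_0(\D)$ is $2$-nilpotent
whenever $\D$ consists of lines and planes.

\begin{Prop}\label{p:H}
Let $P$ be centric radical in $H$. Then $P$ is exceptional, or $N_H(P)$ normalizes
a four-subgroup of $P$ containing $Z$.
\end{Prop}

\begin{proof}
Let $\D$ be the set of eigenspaces of $\Omega_1(Z(\bar P))$ on $V$. They are
mutually orthogonal, $P$ preserves each of them, and $N_H(P)$ permutes them.

The preimage in $H$ of $C_{\Omega(V)}(\bar P)$ centralizes $P/Z$ and $Z$, so it
induces a normal $2$-subgroup of $\Aut_H(P)$. It therefore lies in $PC_H(P)$, and
its $2$-elements lie in $P$. By (V1), this gives:
\begin{equation}\label{e:sum}
\parbox{0.8\textwidth}{if $Y$ is a $P$-invariant square subspace of even
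dimension, then $\varepsilon_Y\in Z(\bar P)$, and so $Y$ is a sum of members of
$\D$.}
\end{equation}

We claim that each $W\in\D$ is a line or is square of dimension $2$ or $4$. By
\eqref{e:sum}, $W$ has no proper nonzero invariant square subspace of even
dimension. So (V3) rules out odd dimension at least $3$, and square $W$ of
dimension $6$. If $W$ is nonsquare of dimension $4$ or $6$, we apply (V3) first to
$W$ and then to the complement of the resulting line, and reach the same
contradiction. If $W$ is a nonsquare plane, it is the sum of two invariant lines,
one square and one not. By (V3), $W^\perp$ also contains an invariant line.
Together with one of the first two, it spans a square plane violating
\eqref{e:sum}. This proves the claim.

If $N_H(P)$ preserves a square subspace $Y$ of dimension $4$, then the preimage of
$\gen{\varepsilon_Y}$ is a four-subgroup of the required kind, by \eqref{e:sum}.
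Assume that it preserves no such subspace. Then $\D$ has no member of dimension
$4$, the number of its planes is not $2$, and the number $b$ of its nonsquare
lines is not $4$. Since $V$ is square, $b$ is even. Also $b\ne2$. Indeed, every
element of $\Omega_1(Z(\bar P))$ is $\varepsilon_Y$ for a square sum $Y$ of
members of $\D$, and such a sum would contain both nonsquare lines or neither, so
these could not be distinct eigenspaces. Thus $b\in\{0,6\}$ and there are $0$, $1$
or $3$ planes. So $\D$ has one of the types (a)--(d), apart from the condition on
$l$ in (c). By Lemma~\ref{l:normal}, $P$ is Sylow in $M_0(\D)$.

Finally, suppose that $\D$ consists of five square lines and a plane $W$. Then
$M_0(\D)$ induces on $W$ the kernel of the spinor norm in $\OO(W)$, a dihedral
group of order $q-1$. If $l=0$ this is a four-group, so $\bar P=\bar{M_0(\D)}$ is
elementary abelian and does not act on $W$ by scalars. This contradicts the
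definition of $\D$, so $l>0$.
\end{proof}

\begin{Prop}\label{p:exc}
Let $P$ be exceptional. Then $P$ is centric radical in $H$, we have
$\Omega_1(Z(P))=Z$, and the irreducible $P$-submodules of $V$ have dimension at
most $2$. The numbers of $H$-classes, the orders, and the groups $\Out_H(P)$ are
as in the first five rows of Table~\ref{tab:rest}.
\end{Prop}

\begin{proof}
Let $P$ be Sylow in $M_0=M_0(\D)$, and put $M=M(\D)$. On a plane $W\in\D$, the
group $M_0$ induces a dihedral group of order $q-1$ in type (c), and all of
$\OO(W)$ in type (d). In both cases $P$ induces a nonabelian group, so $W$ is
irreducible. If $Y$ is a square sum of members of $\D$ and has even dimension,
then $\varepsilon_Y$ is central in $\bar{M_0}$ and so lies in $\bar P$. For any
two members of $\D$, some such $Y$ contains exactly one of them. Hence the members
of $\D$ are pairwise nonisomorphic, and they are the only irreducible
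$P$-submodules of $V$.

It follows that $N_H(P)\le M$ and $C_H(P)\le M_0$. As $M_0$ is $2$-nilpotent,
$N_{M_0}(P)=PC_H(P)$. So $P$ is Sylow in $PC_H(P)$, and the Frattini argument
gives $\Out_H(P)\cong M/M_0$. Since $P$ determines $\D$, the $H$-classes of
exceptional subgroups correspond to the $\Omega(V)$-orbits on decompositions.

In types (b), (c) and (d), each member of $\D$ is preserved by reflections of both
spinor norms. By (V2) there is one orbit of each type, and $M/M_0$ is $S_6$, $S_5$
and $S_3$, respectively. In type (a), $\D$ is given by an orthonormal basis
$e_1,\dots,e_7$. Its stabilizer in $\OO(V)$ is generated by the reflections in the
vectors $e_i$, of norm $1$, and $e_i-e_j$, of norm $2$. If $l=0$, then $2$ is a
nonsquare, so there is one orbit and $M/M_0\cong A_7$. If $l>0$, the stabilizer
has trivial spinor norm, so there are two orbits and $M/M_0\cong S_7$. In every
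case $O_2(M/M_0)=1$. The order of $P$ follows because $\bar{M_0}$ has index $2$ in
$\prod_{W\in\D}\OO(W)$ in type (a), and index $4$ in the other types.

Suppose that $Z(P)$ contains an involution outside $Z$. Its image is
$\varepsilon_Y$, where $Y$ is square of dimension $4$ and is a sum of members of
$\D$. Choose $v\in Y$ and $w\in Y^\perp$, each lying in a member of $\D$, both of
nonsquare norm in type (b) and both of square norm in the other types. Then
$r_vr_w\in\bar{M_0}$ has determinant $-1$ on $Y$. So the determinant on $Y$ is
nontrivial on $M_0$, and hence on its Sylow $2$-subgroup $P$. This contradicts
(V1).
\end{proof}

\begin{Rem}\label{r:two}
In \cite[Proposition 3.2]{LS}, the subgroups of type (a) are said to form one
$H$-class, by a form of Witt's lemma. The decompositions do form one orbit under
$\OO(V)$, but for $l>0$ this orbit splits under $\Omega(V)$. The same calculation
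in dimension $3$ gives the familiar two classes of four-subgroups in
$\Omega_3(q)\cong\operatorname{PSL}_2(q)$ for $q\equiv\pm1\pmod8$. The two classes
remain distinct in $\F$ by (S1), since $\Omega_1(Z(P))=Z$.
\end{Rem}

\subsection{Subgroups of $K$}

\begin{Prop}\label{p:K}
The $K$-classes of centric radical subgroups $P$ of $K$, and the groups
$\Out_K(P)$, are those in Table~\ref{tab:K}. For each such $P$, the subgroups
$P\cap L_i$ are centric radical in $L_i$, and $Z(P)\le U\le P$.
\end{Prop}

\begin{proof}
Let $P$ be centric radical in $K$, and put $P_0=P\cap L_0$. Let $P_i\le L_i$ be
the $i$th projection of the preimage of $P_0$ in $L^3$. The $2$-group $P_1P_2P_3$
is normalized by $N_K(P)$, so it lies in $P$ by Lemma~\ref{l:normal}. Hence
$P_0=P_1P_2P_3$ and $P_i=P\cap L_i$. By the same lemma, $P_0$ is centric radical
in $L_0$, and then $P_i$ is centric radical in $L_i$.

Now fix any product $P_0=P_1P_2P_3$ of centric radical subgroups of the $L_i$. By
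Section~\ref{ss:sl2}, $C_K(P_0)=U\le P_0$. Put
\[
\Gamma=N_K(P_0)/P_0,\qquad \Gamma_i=N_{L_i}(P_i)/P_i,\qquad
\Gamma_0=N_{L_0}(P_0)/P_0=\Gamma_1\times\Gamma_2\times\Gamma_3.
\]
Let $P$ be a $2$-subgroup with $P\cap L_0=P_0$, and put $J=P/P_0$. Then
$C_K(P)\le U\le P$ and $N_K(P)\le N_K(P_0)$, so $\Out_K(P)\cong N_\Gamma(J)/J$.
For each $K$-class of products $P_0$, it remains to find the $\Gamma$-classes of
$2$-subgroups $J$ with
\begin{equation}\label{e:J}
J\cap\Gamma_0=1\qquad\text{and}\qquad O_2(N_\Gamma(J)/J)=1.
\end{equation}

\smallskip\noindent\emph{Case $l=0$.}
We may take $P_0=R_0$. Then $\Gamma=C_3^3\rtimes(\gen\dd\times S_3)=\Delta$. The
five subgroups $J$ of the Sylow $2$-subgroup $\gen{\dd,\tau}$ are pairwise
nonconjugate, and
$N_\Gamma(J)=C_{\Gamma_0}(J)\rtimes N_{\gen\dd\times S_3}(J)$. For
$J=1$, $\gen\tau$, $\gen{\tau'}$, $\gen\dd$, $\gen{\dd,\tau}$, the quotient
$N_\Gamma(J)/J$ is therefore $\Delta$, $C_3^2\rtimes C_2$, $S_3$, $S_3$, $1$,
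respectively. All five satisfy \eqref{e:J}.

\smallskip\noindent\emph{Case $l>0$.}
The group $K/L_0\cong\gen\dd\times S_3$ acts on the triples of classes from
$\{R,Q,Q'\}$, with $\dd$ interchanging $Q$ and $Q'$. There are six orbits, and
$\Gamma/\Gamma_0$ is the stabilizer of the triple:
\[
\begin{array}{c|cccccc}
P_0 & R_1R_2R_3 & R_1R_2Q_3 & Q_1Q_2R_3 & Q_1Q_2'R_3 & Q_1Q_2Q_3' & Q_1Q_2Q_3\\
\hline
\Gamma/\Gamma_0 & \gen\dd\times S_3 & \gen\tau & \gen\tau & \gen{\tau'} &
\gen\tau & S_3
\end{array}
\]
In the first column $\Gamma_0=1$, so $J$ is conjugate to $\gen\dd$ or
$\gen{\dd,\tau}$. These give $C_S(U)$ and $S$.

In the other columns, let $t=\tau'$ for $Q_1Q_2'R_3$ and $t=\tau$ otherwise. Then
$\Gamma_0\gen t\cong(\Gamma_1\wr C_2)\times\Gamma_3$, and each $\Gamma_i$ is $1$
or $S_3$. This group is all of $\Gamma$ except in the last column, where
$\Gamma\cong S_3\wr S_3$. So $J=1$ satisfies \eqref{e:J} precisely when
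$\Gamma_1\ne1$, that is, in the last four columns.

If $J\ne1$ satisfies \eqref{e:J}, then $J$ embeds in $\Gamma/\Gamma_0$ and has
order $2$. After conjugation it is generated by an involution $s\in\Gamma_0t$, and
then $C_\Gamma(s)\le\Gamma_0\gen t$. The involutions of $\Gamma_1\wr C_2$ outside
the base group are all conjugate, so we may assume that $s=ty$ with
$y\in\Gamma_3$ and $y^2=1$. Now $y$ is central in $C_\Gamma(s)$, so \eqref{e:J}
forces $y=1$. Conversely,
$C_\Gamma(t)/\gen t\cong\Gamma_1\times\Gamma_3$ has no nontrivial normal
$2$-subgroup. Thus each of these five columns gives exactly one further class,
that of $P_0\gen t$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:cr}}
We first show that the tables contain every class. Let $P\in\F^{cr}$ and put
$X=\Omega_1(Z(P))$. As $P$ is centric, $Z\le X$ and $P$ is Sylow in $PC_H(P)$.

Suppose that $|X|\le4$. If $X=Z$, then $\Aut_\F(P)=\Aut_H(P)$ by (S1), and
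Proposition~\ref{p:H} applies. So either $P$ is exceptional, or $\Aut_\F(P)$
preserves a four-subgroup of $P$ containing $Z$. The latter also holds if $|X|=4$.
Such a four-subgroup is conjugate to $U\unlhd S$, so after replacing $P$ by an
$\F$-conjugate we may assume that it is $U$. Then $\Aut_\F(P)=\Aut_K(P)$ by (S1).
Hence $P$ is centric radical in $K$, and Proposition~\ref{p:K} applies.

Suppose that $|X|=8$. By (S1), the kernel of the action of $\Aut_\F(P)$ on $X$ is
$\Aut_{C_H(X)}(P)$. This is a $2$-group, since $C_H(X)$ is $2$-nilpotent by
Lemma~\ref{l:elab}(a), so it equals $\Inn(P)$. Thus
$N_{C_H(X)}(P)\le PC_H(P)$, and $P$ is Sylow in $C_H(X)$. If $|T_X|=(q+1)^3$, then
$P$ is elementary abelian of order $16$, contrary to $|X|=8$. So $X$ is
$H$-conjugate to $E$, and $P$ is $H$-conjugate to $C_S(E)$.

If $|X|\ge16$, then $P=X$ has order $16$ by Lemma~\ref{l:elab}(b). By (S2), $P$ is
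conjugate to $A$.

\smallskip
We now show that the listed subgroups lie in $\F^{cr}$, have the stated outer
automorphism groups, and represent distinct classes.

The subgroups in Table~\ref{tab:K} are $\F$-centric by Lemma~\ref{l:centric}. Let
$\varphi\colon P\to P'$ be an $\F$-isomorphism between two of them, possibly
equal. We claim that $U^\varphi=U$. This is clear if $Z(P)=U$, since
$Z(P')\le U$. Otherwise $Z(P)=Z(P')=Z$, so $\varphi$ is conjugation by some
$h\in H$. Now $(P\cap L_1)(P\cap L_2)$ acts irreducibly on $V_U$, which is a
tensor product of two absolutely irreducible modules. Hence $V_U$ is the only
irreducible $P$-submodule of $V$ of dimension $4$, and the same holds for $P'$. So
$h$ preserves $V_U$ and normalizes $U$, as claimed. By (S1), $\varphi$ lies in
$\F_S(K)$. Thus the classes and automorphism groups in Proposition~\ref{p:K} are
unchanged in $\F$.

The exceptional subgroups of $S$ are also $\F$-centric by Lemma~\ref{l:centric}.
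As $\Omega_1(Z(P))=Z$ for such a subgroup $P$, every $\F$-isomorphism from $P$ to
a subgroup of $S$ fixes $Z$ and so is induced by $H$. Thus the classes and
automorphism groups in Proposition~\ref{p:exc} are unchanged in $\F$. None of
these classes occurs in Table~\ref{tab:K}, since $V$ has no irreducible
$P$-submodule of dimension $4$.

The subgroup $A$ is centric by Lemma~\ref{l:elab}(b) and radical by (S2). Finally,
$D=C_S(E)$ is normal in $S$ and contains $C_S(D)$, so it is centric. It is Sylow
in $C_H(E)$, so Lemma~\ref{l:elab}(a) gives $|D|=2^{7+3l}$ and $Z(D)=E$.
Restriction $\Aut_\F(D)\to\Aut_\F(E)$ is surjective by the extension axiom. Its
kernel is $\Aut_{C_H(E)}(D)$, which is $\Inn(D)$ because $C_H(E)$ is
$2$-nilpotent. So $\Out_\F(D)\cong\GL_3(2)$. The ranks of their centers separate
$A$ and $D$ from each other and from all the other subgroups.\qed

\section{Counting projective simple modules}\label{s:w}

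For a finite group $G$, the number $z(kG)$ is the number of irreducible characters
of $G$ of $2$-defect zero. It is multiplicative over direct products.

\begin{proof}[Proof of Theorem~\ref{t:w}]
We verify the last column of each table. The defect zero characters of $S_n$
correspond to the staircase partitions of $n$, so there is one for $n=3,6$ and
none for $n=5,7$. No character degree of $A_7$ is divisible by $8$ \cite{ATLAS}.
The only defect zero character of $\GL_n(2)$ is the Steinberg character. The group
$C_3^2\rtimes C_2$ has four characters of degree $2$.

A defect zero character lies over defect zero characters of every normal subgroup.
The group $S_3^m$ has just one, and it extends to $S_3\wr S_m$. So
$z(k[S_3\wr S_m])=z(kS_m)$, which is $0$ for $m=2$ and $1$ for $m=3$.

By Clifford theory, $z(k\Delta)$ is the sum of $z(kI)$ over the stabilizers $I$ of
orbit representatives for $\gen{-1}\times S_3$ on $\FF_3^3$. The zero vector has
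stabilizer $C_2\times S_3$, and the orbit $\{\pm(1,1,1)\}$ has stabilizer $S_3$.
The other four orbits have stabilizer $C_2$. Hence $z(k\Delta)=1$.

For every $l$, Table~\ref{tab:K} now contributes $8$ weights and
Table~\ref{tab:rest} contributes $4$.
\end{proof}

\section{The K\"ulshammer--Puig classes}\label{s:kp}

Squaring is an automorphism of $k^\times$. So for a finite group $G$, the group
$H^2(G,k^\times)$ has odd order, and inflation from the quotient by a normal
$2$-subgroup is an isomorphism. In particular,
$H^2(\Aut_\F(P),k^\times)\cong H^2(\Out_\F(P),k^\times)$. For an odd prime $r$,
restriction to a subgroup of index prime to $r$ is injective on the $r$-part. This
part therefore vanishes if $G$ has cyclic Sylow $r$-subgroups.

\begin{Lem}\label{l:mult}
For $P\in\F^{cr}$, the group $H^2(\Out_\F(P),k^\times)$ is a $3$-group. It is
trivial unless $l=0$ and $P$ is conjugate to $R_0\gen\tau$ or $R_{1^7}$.
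\end{Lem}

\begin{proof}
Each group $\Out_\F(P)$ in the tables has cyclic Sylow $r$-subgroups for $r\ge5$.
Apart from the two exceptions, each one either has cyclic Sylow $3$-subgroups or
has a subgroup of index prime to $3$ isomorphic to $S_3^2$, $S_3^3$ or $\Delta$.
(Note that $S_6$, $S_7$ and $\GL_4(2)$ contain $S_3^2$, and that $S_3\wr S_3$
contains $\Delta$.)

These three groups have the form $B\rtimes X$, where $B=\FF_3^m$ and $X$ is either
the group of all sign changes or $\gen{-1}\times S_3$. Consider the
Lyndon--Hochschild--Serre spectral sequence. We have $H^2(X,k^\times)=0$, since
the Sylow subgroups of $X$ of odd order are cyclic. We have
$H^1(X,\Hom(B,k^\times))=0$, since $-1\in Z(X)$ inverts the coefficients. The
group $H^2(B,k^\times)^X$ consists of the $X$-invariant alternating bicharacters
$\beta$ of $B$. For standard basis vectors $b_i\ne b_j$, a sign change or a
transposition gives $\beta(b_i,b_j)=\beta(b_i,b_j)^{-1}$, so $\beta=1$. Hence
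$H^2(B\rtimes X,k^\times)=0$.
\end{proof}

We use the extension axiom in the following form. If $P$ is centric and fully
normalized, and $P\le N\le N_S(P)$, then every element of $\Aut_\F(P)$ that
normalizes $\Aut_N(P)$ extends to an element of $\Aut_\F(N)$. The next lemma is a
standard consequence.

\begin{Lem}\label{l:up}
Every $\F$-centric subgroup has an $\F$-conjugate $P$ contained in some
$P^*\in\F^{cr}$ such that each element of $\Aut_\F(P)$ extends to an element of
$\Aut_\F(P^*)$.
\end{Lem}

\begin{proof}
Choose a fully normalized conjugate $P$. If it is radical, take $P^*=P$.
Otherwise, let $N$ be the preimage of $O_2(\Aut_\F(P))$ in $N_S(P)$. Then $N>P$,
and every element of $\Aut_\F(P)$ extends to $N$. Apply induction on the index in
$S$ to $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kp}]
Let $\C$ be $\F^c$ or $\F^{cr}$, and let $\alpha\in\lim_{[S(\C)]}\A^2_\F$. The
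component of $\alpha$ at a chain is the pullback of the component $\alpha_P$ at
any member $P$ of the chain. So it suffices to show that $\alpha_P=0$ for all
$P\in\C$.

Let $P<P^*$ be members of $\C$. Since $C_{P^*}(P)\le P$, Thompson's $A\times B$
lemma shows that an automorphism of $P^*$ of odd order centralizing $P$ is
trivial. So the kernel of $\Aut_\F(P<P^*)\to\Aut_\F(P)$ is a $2$-group, and we
obtain:
\begin{equation}\label{e:down}
\parbox{0.8\textwidth}{if $\alpha_{P^*}=0$, then $\alpha_P$ restricts to zero on
the group of those elements of $\Aut_\F(P)$ that extend to elements of
$\Aut_\F(P^*)$.}
\end{equation}
By \eqref{e:down} and Lemma~\ref{l:up}, we need only treat $P\in\F^{cr}$. By
Lemma~\ref{l:mult}, only two cases remain, both with $l=0$.

First let $P=R_0\gen\tau$. The group $\Aut_\F(P)=\Aut_K(P)$ preserves
$R_0=P\cap L_0$, so it equals $\Aut_\F(R_0<P)$. Hence $\alpha_P$ is the pullback
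of $\alpha_{R_0}$, which is zero.

Now let $P=R_{1^7}$, chosen fully normalized. The Sylow $2$-subgroup $\Out_S(P)$
of $\Out_\F(P)\cong A_7$ contains a four-group $J$ moving only four points, and
$N_{A_7}(J)$ has index $35$. Let $N$ be the preimage of $J$ in $N_S(P)$. The
automorphisms of $P$ lying over $N_{A_7}(J)$ extend to $N$. By Lemma~\ref{l:up},
after conjugation they extend further to some $P^*\in\F^{cr}$ containing $N$. As
$|P^*|>|P|$, we already know that $\alpha_{P^*}=0$. By \eqref{e:down}, $\alpha_P$
vanishes on a subgroup of index prime to $3$. Its order is a power of $3$ by
Lemma~\ref{l:mult}, so $\alpha_P=0$.
\end{proof}

\end{document}
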